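\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cl}{Claim}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\etal}{\textit{et~al.}}
\newcommand{\peel}{\textsc{peel}}

\title{A Home Remedy for Stochastic Matching: \\
A 3-Approximation without Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In stochastic matching, the edges of a weighted graph exist
  independently with known probabilities. A strategy learns whether an
  edge exists by probing it, every successful probe joins the matching,
  and each vertex tolerates a limited number of probes. Bansal, Gupta,
  Li, Mestre, Nagarajan and Rudra rounded a linear program to come
  within a factor 4 of the best adaptive strategy on general graphs, and
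  within a factor 3 on bipartite graphs. We give one short argument that
  implies both bounds.
  \begin{itemize}
    \item We obtain a deterministic 3-approximation on every graph. Its
    output is a fixed list of edges, to be tried in order.
    \item The proof is an induction on the number of vertices. It needs
    no linear program, no rounding scheme and no tail estimate.
  \end{itemize}
\end{abstract}

\section{Introduction}

Chen~\etal~\cite{chen} introduced stochastic matching as a model for
kidney exchange and online dating. Each edge $e$ of a graph has a weight
$w_e$ and is present with probability $p_e$, independently of the other
edges. We may probe an edge whose endpoints are both unmatched, and if
it is present we must match it. Vertex $v$ takes part in at most $t_v$
probes. The aim is to maximize the expected weight of the matching, and
the benchmark is the best adaptive strategy obeying the same rules.

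Chen~\etal\ gave a constant-factor approximation for unit weights and
asked about general weights. The main theorem of
Bansal~\etal~\cite[Theorem~1]{bansal} answers this question with a
$4$-approximation for general graphs and a $3$-approximation for
bipartite graphs. Both parts of that theorem follow from the result
proved here.

\begin{thm}
  \label{th:main}
  Weighted stochastic matching admits a deterministic polynomial-time
  $3$-approximation on all graphs, with arbitrary probabilities and
  patience parameters.
\end{thm}

The idea is to remove one vertex at a time. Pick a vertex $a$ and solve
the star of edges at $a$ exactly (\S\ref{subsec:star}). Let $g$ be the
value of this solution, and let $g_b$ be the part of it earned on the
edge to neighbor $b$. Now delete $a$ and solve the rest of the graph
recursively, charging the recursion $g_b$ for matching $b$ and $g_b/t_b$
for each probe at $b$. The star is probed last. Two observations give
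the ratio (\S\ref{subsec:general}).
\begin{itemize}
  \item The algorithm gains at least $g$ on top of its recursive value.
  If $b$ is still available when the star is probed, we collect $g_b$
  from its edge. If it is not, the recursion has already paid us $g_b$.
  \item The optimum gains at most $3g$ on top of its recursive value. It
  earns at most $g$ on the star, and it pays at most $2g_b$ in charges
  at each neighbor $b$.
\end{itemize}
Bipartiteness plays no role, because the center $a$ is untouched when
the turn of its star comes.

\subsection{Related Work.}

The proof in~\cite{bansal} solves a linear program, applies the
dependent rounding of Gandhi~\etal~\cite{gandhi}, and probes the
resulting edges in random order. It bounds the chance that an edge is
blocked using negative correlation and Jensen's inequality, and it
reaches general graphs through a random bipartition. A shorter analysis
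of the bipartite bound appears in Adamczyk~\etal~\cite{abgssx}; it also
rests on the linear program and dependent rounding. Adamczyk, Sviridenko
and Ward~\cite{asw} get the factor $4$ by iterative randomized rounding
and a martingale argument (they omit the details for general graphs).

Later work has improved the constants, again by rounding linear
programs. On general graphs, Baveja~\etal~\cite{baveja} achieve $3.224$
using Poisson tail estimates. Brubach~\etal~\cite{bgmms} and
Pollner~\etal~\cite{pollner} achieve about $2.62$ and $2.53$ through
contention resolution. These two bounds require $t_v\ge 2$ at every
vertex, as explained in~\cite{dgm} and in the revised version
of~\cite{bgmms}. On bipartite graphs, Derakhshan, Ghasemi and
MacRury~\cite{dgm} achieve about $1.73$ with a configuration LP. Our
purpose is a simple proof, and we do not match these last three ratios.
For general graphs in which patience $1$ is allowed, however, we know of
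no earlier guarantee better than $3.224$.

The ingredients of our argument have clear precedents. Reducing weights,
recursing, and then extending the recursive solution is the \emph{local
ratio} method of Bar-Yehuda and Even~\cite{bye}, in the maximization
form of Bar-Noy~\etal~\cite{barnoy}; Paz and Schwartzman~\cite{ps} use
it for deterministic matching. Closest in structure is the algorithm of
Cohen, Katzir and Raz~\cite{ckr} for generalized assignment, which
solves one bin at a time. In stochastic settings,
Ma~\etal~\cite{mrst} compute resource prices by a similar backward
recursion, Gravin and Wang~\cite{gw} use vertex prices for prophet
matching, and Ezra~\etal~\cite{efgt} treat general graphs one arriving
vertex at a time. The dynamic program for a star is due to Purohit,
Gollapudi and Raghavan~\cite{pgr}, and we include its proof. Optimal
stars have served as a subroutine for bipartite stochastic matching
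in~\cite{bgms,bm}. What we add is the combination: a local ratio step on
a star, with a single price per neighbor that pays for both matching it
and using up its patience.

\subsection{Preliminaries.}
\label{subsec:prelim}

The graph $G=(V,E)$ is simple, each $t_v$ is a positive integer, and
$\partial(v)$ is the set of edges at $v$. A vertex $v$ is \emph{free} if
it is unmatched and fewer than $t_v$ of its edges have been probed. An
edge is \emph{safe} if it has not been probed and both its endpoints are
free. A \emph{strategy} probes safe edges one at a time; it may be
adaptive and randomized, and it may stop whenever it likes. A
\emph{list} of distinct edges defines a strategy: scan the list, and
probe each edge that is safe when it is reached.

Write $y_e(\sigma)$ for the probability that strategy $\sigma$ probes
$e$. The decision to probe $e$ is independent of whether $e$ is present,
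so $\sigma$ matches $e$ with probability $p_e\,y_e(\sigma)$. For the
induction we allow an arbitrary real \emph{reward} $r_e$ for probing
$e$, possibly negative, and set
\[
  \val_r(\sigma)=\sum_{e\in E} r_e\,y_e(\sigma),
  \qquad
  \opt(G,r)=\max_\sigma \val_r(\sigma).
\]
When $r_e=p_ew_e$, the value of a strategy is the expected weight of its
matching. A randomized strategy is a mixture of the finitely many
deterministic ones, so the maximum is attained by a deterministic
strategy. Subgraphs inherit the probabilities and patience parameters
of~$G$.

\begin{cl}
  \label{cl:restrict}
  Let $\sigma$ be a strategy on $G$, and let $H$ be a subgraph with any
  rewards $r$ on its edges. Then
  $\sum_{e\in E(H)} r_e\,y_e(\sigma)\le \opt(H,r)$.
\end{cl}

\begin{proof}
  Simulate $\sigma$ on $H$, answering each probe of an edge
  $e\notin E(H)$ by a private coin of bias $p_e$. An edge of $H$ that is
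  safe in the simulation is also safe in $H$. So this is a strategy on
  $H$, and it probes each $e\in E(H)$ with probability $y_e(\sigma)$.
\end{proof}

\section{Stochastic Matching}

\subsection{Weighted Stochastic Matching: Stars}
\label{subsec:star}

For a sequence of edges $e_1,\dots,e_k$, let
$q_i=\prod_{j<i}(1-p_{e_j})$ be the probability that all edges before
$e_i$ are absent.

\begin{lem}[cf.~\cite{pgr}]
  \label{lem:star}
  Let $S$ be a star with center $a$ and $d$ edges. With $O(d^2)$
  arithmetic operations we can find distinct edges $e_1,\dots,e_k$ of
  positive reward such that $k\le t_a$ and
  $\sum_{i=1}^k q_i\,r_{e_i}=\opt(S,r)$.
\end{lem}

\begin{proof}
  On a star, the first successful probe ends the process. A
  deterministic strategy is therefore just a sequence of at most $t_a$
  distinct edges, probed until one succeeds, and its value is
  $\sum_i q_i\,r_{e_i}$. Deleting all edges of nonpositive reward from
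  the sequence does not lower this value, since the remaining $q_i$ can
  only grow. Swapping consecutive edges $e=e_i$ and $f=e_{i+1}$ changes
  the value by $q_i(p_er_f-p_fr_e)$, which is nonnegative when
  $p_e/r_e\ge p_f/r_f$.

  Hence, if $f_1,\dots,f_m$ are the edges of positive reward in
  nondecreasing order of $p_f/r_f$, some subsequence of them is optimal.
  The best value $A(i,s)$ of a subsequence of $f_i,\dots,f_m$ with at
  most $s$ edges satisfies
  \[
    A(i,s)=\max\bigl\{\,A(i+1,s),\ \ r_{f_i}+(1-p_{f_i})\,A(i+1,s-1)\,\bigr\},
  \]
  with $A(m+1,s)=A(i,0)=0$. Tracing back from $A(1,\min\{t_a,m\})$ gives
  the sequence.
\end{proof}

\subsection{Weighted Stochastic Matching: General Graphs}
\label{subsec:general}

\paragraph{Algorithm.} The following procedure, $\peel(G,r)$, returns a
list of distinct edges, and hence a feasible strategy.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
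\begin{enumerate}
  \item If $G$ has no edges, return the empty list.
  \item Pick any vertex $a$. Apply Lemma~\ref{lem:star} to the star $S$
  formed by $\partial(a)$, obtaining edges $e_i=(a,b_i)$ for
  $i=1,\dots,k$. Set $g_{b_i}=q_i\,r_{e_i}$, and set $g_v=0$ for all
  other vertices $v$.
  \item Let $G'=G-a$. For each edge $f=(u,v)$ of $G'$, set
  \[
    r'_f=r_f-g_u\Bigl(p_f+\frac1{t_u}\Bigr)-g_v\Bigl(p_f+\frac1{t_v}\Bigr).
  \]
  \item Return the list $\peel(G',r')$ followed by $e_1,\dots,e_k$.
\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Performance guarantee.} Consider one call on a graph with at
least one edge, and put $g=\sum_v g_v$. By Lemma~\ref{lem:star}, every
$g_v$ is nonnegative and $g=\opt(S,r)$.

Let $\sigma$ be any strategy on $G$, and abbreviate $y_e=y_e(\sigma)$.
The \emph{load} of a vertex $v\ne a$ is the random variable
\[
  \ell_v=\#\{\text{edges of $G'$ at $v$ that $\sigma$ matches}\}
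  +\frac{\#\{\text{edges of $G'$ at $v$ that $\sigma$ probes}\}}{t_v}.
\]
Its expectation is $\sum_{f\in\partial(v)\cap E(G')}(p_f+1/t_v)\,y_f$,
so the definition of $r'$ gives the identity
\begin{equation}
  \label{eq:split}
  \val_r(\sigma)=\sum_{e\in\partial(a)} r_e\,y_e
  \;+\;\sum_{f\in E(G')} r'_f\,y_f
  \;+\;\sum_{v\ne a} g_v\,\E[\ell_v].
\end{equation}
We apply it once to the optimum and once to the algorithm.

\begin{lem}
  \label{lem:opt}
  $\opt(G,r)\le \opt(G',r')+3g$.
\end{lem}

\begin{proof}
  Take $\sigma$ optimal in~\eqref{eq:split}. By Claim~\ref{cl:restrict},
  the first sum is at most $\opt(S,r)=g$ and the second is at most
  $\opt(G',r')$. A vertex $v$ is matched at most once and probed at most
  $t_v$ times, so $\ell_v\le 2$. Thus the third sum is at most $2g$.
\end{proof}

\begin{lem}
  \label{lem:alg}
  If $L=\peel(G,r)$ and $L'=\peel(G',r')$, then
  $\val_r(L)\ge \val_{r'}(L')+g$.
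\end{lem}

\begin{proof}
  Take $\sigma=L$ in~\eqref{eq:split}. This strategy runs $L'$ on $G'$
  before it touches any edge at $a$, so the second sum equals
  $\val_{r'}(L')$. The first and third sums add up to
  $\sum_{i=1}^k\bigl(r_{e_i}y_{e_i}+g_{b_i}\E[\ell_{b_i}]\bigr)$, and it
  suffices to show that the $i$th term is at least $g_{b_i}$.

  Let $F_i$ be the event that $b_i$ is free when $L'$ finishes. Suppose
  that $F_i$ occurs and that $e_1,\dots,e_{i-1}$ are all absent. When
  $e_i$ is reached, $a$ is unmatched and has been probed at most
  $i-1<t_a$ times. Also $b_i$ is still free, as none of
  $e_1,\dots,e_{i-1}$ is incident to it. So $e_i$ is probed. Since $F_i$
  depends only on the edges of $G'$, independence gives
  $y_{e_i}\ge q_i\Pr[F_i]$.

  If $F_i$ does not occur, then $L'$ has either matched $b_i$ or probed
  it $t_{b_i}$ times, and in both cases $\ell_{b_i}\ge 1$. Hence
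  $\E[\ell_{b_i}]\ge 1-\Pr[F_i]$. As $r_{e_i}>0$ and
  $g_{b_i}=q_i\,r_{e_i}$, we conclude that
  \[
    r_{e_i}y_{e_i}+g_{b_i}\E[\ell_{b_i}]
    \;\ge\; g_{b_i}\Pr[F_i]+g_{b_i}\bigl(1-\Pr[F_i]\bigr)
    \;=\; g_{b_i}. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  We show by induction on $|V|$ that $L=\peel(G,r)$ satisfies
  $\opt(G,r)\le 3\,\val_r(L)$ for all real rewards $r$. If $G$ has no
  edges, both sides are zero. Otherwise Lemma~\ref{lem:opt}, the
  induction hypothesis and Lemma~\ref{lem:alg} give
  \[
    \opt(G,r)\;\le\;\opt(G',r')+3g\;\le\;3\,\val_{r'}(L')+3g\;\le\;3\,\val_r(L).
  \]
  Taking $r_e=p_ew_e$ yields the approximation ratio.

  The algorithm performs $O(|V||E|)$ arithmetic operations, and the
  numbers involved have polynomial length. Indeed, let $D$ be the
  product of all the $t_v$ and the denominators of all the $p_e$ and
  $w_e$. At recursion depth $j$ the rewards are integer multiples of
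  $D^{-(2j+1)}$, and their largest absolute value grows by a factor of
  at most $5$ per level.
\end{proof}

\section{Final Remarks}

The factor $3$ is tight for \peel. Take a path $a',a,b,b'$ with all
probabilities and patience parameters equal to $1$, and with weights
$1$, $1+\varepsilon$, $2$ in this order. If $a$ is picked first, the
algorithm matches only the middle edge, while the optimum is $3$.

A small change gives a slightly better bound. Count only the
\emph{failed} probes in the second term of the load, and accordingly use
the coefficient $p_f+(1-p_f)/t_v$ in place of $p_f+1/t_v$ at each
endpoint in Step~3. A vertex that is not free after $L'$ still has load
at least $1$, but now $\ell_v\le 2-1/t_v$ always. The same proof then
gives the ratio $3-1/\max_v t_v$.

Our argument compares the algorithm directly with the best adaptive
strategy, which is what Theorem~1 of~\cite{bansal} requires. We make no
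claim about the value of their linear program, and we do not reprove
their further results on probing in parallel rounds, on small edge
probabilities, or on online arrivals. It would be interesting to know
whether a careful choice of the vertex $a$ can bring the ratio below $3$
by a constant.

\end{document}
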